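\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BE}{\mathbb E_\mu(0,T)}
\newcommand{\BF}{\mathbb F_\mu(0,T)}
\newcommand{\Ex}{\mathbf E}
\newcommand{\X}{\mathcal X}
\newcommand{\dx}{\,\mathrm d}
\newcommand{\KB}[1]{{}^{\mathrm{kin}}B^{#1}_{qp}}

\begin{document}

\title[A short proof of kinetic maximal $L^p_\mu$-regularity]{A short proof of kinetic
maximal $L^p$-regularity with temporal weights}
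\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Niebel and Zacher that the (fractional) Kolmogorov
equation has kinetic maximal $L^p_\mu(X^{s,q}_\beta)$-regularity, with an anisotropic Besov
space as trace space. The Kolmogorov semigroup is an average of measure preserving changes
of variables, so its time averages are controlled by the one-dimensional maximal function.
Interpolating this bound with Plancherel's theorem gives the regularity estimate for all
exponents, all weights and all $s\in\R$ at once. No estimate of the fundamental solution
and no singular integral theory on the kinetic group is used.
\end{abstract}

\maketitle

\noindent\textbf{AMS subject classification.} 35K65, 35B65, 42B25

\smallskip
\noindent\textbf{Keywords.} Kolmogorov equation, maximal regularity, temporal weights,
trace space, Littlewood--Paley theory, maximal function

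\section{Introduction}

This note is concerned with the Cauchy problem for the (fractional) Kolmogorov equation
\begin{equation}\label{eq:kol}
\begin{cases}
\partial_tu+v\cdot\nabla_xu+(-\Delta_v)^{\beta/2}u=f\quad\text{in }(0,T)\times\R^{2n},\\
u(0)=g,
\end{cases}
\end{equation}
where $\beta\in(0,2]$. Niebel and Zacher \cite{NZ} determined the data for which $u$, the
transport term and the diffusion term all lie in $L^p_\mu((0,T);X^{s,q}_\beta)$. Here
$\mu\in(1/p,1]$ refers to the weight $t^{1-\mu}$, and $X^{s,q}_\beta$, $s\ge0$, is an
anisotropic Sobolev scale starting at $L^q(\R^{2n})$. The answer is that $f$ has to lie in
the same space and $g$ in an anisotropic Besov space of order $s+\mu-1/p$. The solution is
then continuous with values in this Besov space. Our aim is a simpler proof of this theorem.

The known proofs start from the unweighted case $p=q$. For $\beta=2$ it comes from singular
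integral theory in a non-Euclidean geometry \cite{FoS,BCLP}, see also \cite{Hi}. For
$\beta<2$ one estimates the fundamental solution and then proves an $L^\infty$--BMO bound
\cite{CZ} or H\"ormander's condition \cite{HMP} on kinetic balls. In \cite{NZ} this case is
quoted and five arguments are added: an operator-valued H\"ormander condition for $p\ne q$,
the method of \cite{PS} for the weight, an extension of Bouchut's transfer of regularity
\cite{Bo}, localized multiplier estimates for the trace, and an induction for $s>0$. For
$\beta=2$, Dong and Yastrzhembskiy \cite{DY} obtain weighted mixed-norm estimates without
the kernel, by interior regularity and mean oscillation estimates. Negative $s$ with
$q\neq2$ was left open in \cite{NZ}. Auscher and Niebel \cite{AN} have recently treated
negative orders for $p=q$ and $\mu=1$, by new kernel estimates and the Coifman--Weiss theorem.

We use none of these results. At frequency $2^j$ we cut Duhamel's integral into time steps
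of length $2^{-j}$, and we collect the $m$-th steps of all frequencies in one operator $K_m$.
By Plancherel's theorem the norm of $K_m$ on $L^2$ is $O(e^{-cm})$. On $L^p_\mu(L^q(\ell^2))$
its norm is $O(m)$, because along a random characteristic the equation reduces to
$\partial_tu=f$, so that only averages in time have to be estimated. After interpolation the
norms are summable in $m$, and this is the regularity estimate. It holds for all
$p,q,\mu$ and all $s\in\R$, and the transfer of regularity is a corollary. The trace space
is then found from free transport alone. From harmonic analysis we quote only the
Marcinkiewicz multiplier theorem, the vector-valued maximal inequality on the real line, and
Riesz--Thorin interpolation with weights.

The ingredients have the following origins. Playing $L^2$-decay against a vector-valued
bound for positive operators is the method of Duoandikoetxea and Rubio de Francia \cite{DR}.
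Random translations were used by Krylov and Priola \cite{KP}, and for Kolmogorov operators in
\cite{MMP}, to carry known estimates over to other equations. Vector-valued bounds for time
averages of evolution families are studied, under other hypotheses, in \cite{GLV}. The
interaction of anisotropic dyadic blocks with free transport (Lemma \ref{lem:shear}) was used
for Schauder estimates by Hao, Wu and Zhang \cite{HWZ}. Littlewood--Paley theory and maximal
functions on the kinetic group give the transfer of regularity in \cite{Ni}. The systematic
use of the shift $\Gamma$ and the first inequality in the proof of Lemma \ref{lem:L2} are as
in \cite{NZ}, and our trace argument is the classical one, carried out along characteristics.
What is new, to our knowledge, is the combination in Lemma \ref{lem:aver} and
Theorem \ref{thm:est}.

Section \ref{sec:spaces} contains the definitions and the statement of the theorem, which is
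proved in Sections \ref{sec:semi}--\ref{sec:trace}. As an application,
Section \ref{sec:var} recovers the result of \cite{NZ} on variable coefficients. The quoted
theorems are stated in the appendix.

We write $Y=\partial_t+v\cdot\nabla_x$, $D_v^\beta=(-\Delta_v)^{\beta/2}$ and
$\jap{z}=(1+\abs z^2)^{1/2}$. The Fourier variable of $(x,v)$ is $\zeta=(k,\xi)$, and $m(D)$ is
the operator with symbol $m$. Functions are complex valued, and function spaces without a
domain are over $\R^{2n}$. Throughout,
\[
\beta\in(0,2],\quad s\in\R,\quad p,q\in(1,\infty),\quad \mu\in(1/p,1],\quad 0<T\le T_0<\infty .
\]
Implicit constants depend on $n,\beta,s,p,q,\mu,T_0$. From Corollary \ref{cor:EF} on they may
also depend on $T$.

\section{Kinetic function spaces and the main theorem}\label{sec:spaces}

For an interval $I\subset\R$ and a Banach space $X$, the space $L^p_\mu(I;X)$ has the norm
$\norm{\abs t^{1-\mu}f}_{L^p(I;X)}$. As $\mu>1/p$, its elements are integrable over bounded
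intervals. Set
\[
\rho(k,\xi)=\jap k^{\frac\beta{\beta+1}}+\jap\xi^\beta,\qquad
X^s=X^{s,q}_\beta=\{g\in\mathcal S'\colon \rho(D)^sg\in L^q\},\qquad
\norm g_{X^s}=\norm{\rho(D)^sg}_q .
\]
Fix $0\le\varphi\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\Z}\varphi(2^{-j}r)=1$ for $r>0$,
and let $P_j=\varphi(2^{-j}\rho)(D)$. Since $\rho\ge2$, we have $P_j=0$ for $j\le0$, and
sequences are indexed by $j\ge1$. The usual Littlewood--Paley inequalities read
\begin{align}
\norm g_{X^s}&\approx\norm{(2^{js}P_jg)_j}_{L^q(\ell^2)}\qquad(g\in\mathcal S'),\label{eq:LP1}\\
\norm{(P_jg_j)_j}_{L^q(\ell^2)}&\lesssim\norm{(g_j)_j}_{L^q(\ell^2)}.\label{eq:LP2}
\end{align}
Moreover, $X^{s+1}\hookrightarrow X^s\hookrightarrow W^{N,q}$ for integers $N\le-2\abs s$,
and $D_v^\beta$ is bounded from $X^{s+1}$ to $X^s$ and, for all $N\in\Z$, from $W^{N,q}$ to
$W^{N-2,q}$. The kinetic Besov space $\KB{a,\beta}$ consists of all $g\in\mathcal S'$ for which
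\[
\norm g_{\KB{a,\beta}}=\Big(\sum_j2^{jap}\norm{P_jg}_q^p\Big)^{1/p}<\infty .
\]
In the appendix we recall the proofs of these facts and check that this is the Besov space
of \cite{NZ}.

Let $[\Gamma(t)g](x,v)=g(x+tv,v)$ and $[\Gamma u](t)=\Gamma(t)u(t)$. The Fourier transform of
$\Gamma(t)g$ is $\hat g(k,\xi-tk)$. The group $\Gamma(t)$ is isometric on $L^q$, and it is
strongly continuous on every $W^{N,q}$, $N\in\Z$, by the chain rule and duality. The chain rule
also gives $\partial_t\Gamma u=\Gamma Yu$ for distributions. Hence, if $I$ is bounded and
$u,Yu\in L^1(I;W^{N,q})$, then $\Gamma u\in W^{1,1}(I;W^{N,q})$. Thus $u\in C(\bar I;W^{N,q})$ and
\begin{equation}\label{eq:ftc}
u(t)=\Gamma(\tau)u(t+\tau)-\int_0^\tau\Gamma(r)[Yu](t+r)\dx r\qquad(t,\,t+\tau\in\bar I).
\end{equation}
In particular, $u(0)$ is defined for the elements of the spaces
\begin{align*}
\BE&=\{u\colon u,\ Yu,\ D_v^\beta u\in L^p_\mu((0,T);X^s)\},\\
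\BF&=\{u\in L^p_\mu((0,T);X^{s+1})\colon Yu\in L^p_\mu((0,T);X^s)\},
\end{align*}
which carry their natural norms. Clearly $\BF\hookrightarrow\BE$. The trace space of $\BE$ is
the set of all $u(0)$, with the norm $g\mapsto\inf\{\norm u_{\BE}\colon u(0)=g\}$.

\begin{theorem}\label{thm:main}
Let $\beta\in(0,2]$, $s\in\R$, $p,q\in(1,\infty)$, $\mu\in(1/p,1]$ and $0<T\le T_0<\infty$. Put
$B=\KB{s+\mu-1/p,\beta}$.
\begin{enumerate}[(i)]
\item For $f\in L^p_\mu((0,T);X^s)$ and $g=0$, problem \eqref{eq:kol} has exactly one
distributional solution $u\in\BE$. It satisfies
$\norm u_{\BE}\le C\norm f_{L^p_\mu((0,T);X^s)}$, with $C$ independent of $T\in(0,T_0]$.
\item We have $\BE=\BF\hookrightarrow C([0,T];B)$, and the trace space of $\BE$ equals $B$.
Both equalities hold with equivalent norms.
\item The map $u\mapsto(Yu+D_v^\beta u,u(0))$ is an isomorphism from $\BE$ onto
$L^p_\mu((0,T);X^s)\times B$.
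\end{enumerate}
\end{theorem}

Assertion (i) is kinetic maximal $L^p_\mu(X_\beta^{s,q})$-regularity. The case $s\ge0$ of the
theorem comprises Theorems 4.1 and 6.1 and Corollaries 5.7, 6.5 and 7.2 of \cite{NZ}.

The only geometric fact we need is that free transport moves the $j$-th dyadic block little
during times comparable to $2^{-j}$.

\begin{lemma}\label{lem:shear}
Let $\lambda\ge1$ and $\abs t\le\lambda2^{-j}$. Then $P_j\Gamma(t)P_l=P_l\Gamma(t)P_j=0$ unless
$2^{\abs{j-l}}\le40\lambda^\beta$. In particular, for $\sigma\in\{s,s+1\}$ and $\abs t\le2^{-j}$,
\begin{equation}\label{eq:shear}
\norm{P_j\Gamma(t)g}_q\lesssim2^{-j\sigma}\norm g_{X^\sigma},\qquad
\norm{\Gamma(t)P_jg}_{X^\sigma}\lesssim2^{j\sigma}\norm{P_jg}_q .
\end{equation}
\end{lemma}

\begin{proof}
If one of the two products is nonzero, there are $\zeta=(k,\xi)$ and $\zeta'=(k,\xi\pm tk)$ such
that $2^{-j}\rho(\zeta)$ and $2^{-l}\rho(\zeta')$ lie in $(\frac12,2)$. The number
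$\kappa=\jap k^{\beta/(\beta+1)}$ is smaller than both $\rho(\zeta)$ and $\rho(\zeta')$, and
\[
\abs{tk}^\beta\le(\abs t\kappa)^\beta\kappa\le4\lambda^\beta\kappa .
\]
Since $\jap{\eta\pm tk}^\beta\le2\jap\eta^\beta+2\abs{tk}^\beta$ for all $\eta$, each of
$\rho(\zeta)$, $\rho(\zeta')$ is at most $10\lambda^\beta$ times the other. This proves the first
claim. For \eqref{eq:shear} insert $\sum_lP_l=\mathrm{Id}$, note that only $\abs{j-l}\le5$
contributes, and use \eqref{eq:LP1} and the isometry of $\Gamma(t)$ on $L^q$.
\end{proof}

\section{The Kolmogorov semigroup as an average of isometries}\label{sec:semi}

For $r\le t$ let $U(t,r)$ be the operator with symbol
$\exp(-\int_r^t\abs{\xi-\tau k}^\beta\dx\tau)$. The Kolmogorov semigroup is
$S(t)=U(0,-t)\Gamma(-t)$, $t\ge0$, that is,
\begin{equation}\label{eq:S}
\widehat{S(t)g}(k,\xi)=\exp\Big(-\int_0^t\abs{\xi+\tau k}^\beta\dx\tau\Big)\,\hat g(k,\xi+tk).
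\end{equation}
Comparing Fourier transforms, we see that $S(t-r)=\Gamma(-t)U(t,r)\Gamma(r)$.

Let $(L_t)_{t\in\R}$ be the two-sided isotropic $\beta$-stable process in $\R^n$, which is a
Brownian motion if $\beta=2$; see \cite{Sa}. It has c\`adl\`ag paths, no fixed discontinuities,
and independent increments with $\Ex\,e^{i\xi\cdot(L_t-L_r)}=e^{-(t-r)\abs\xi^\beta}$, where
$\Ex$ is the expectation. Put $Z_t=(\int_0^tL_\tau\dx\tau-tL_t,\,L_t)\in\R^{2n}$. By summation by
parts, $\zeta\cdot(Z_t-Z_r)$ is the pathwise limit of the sums
$\sum_i(\xi-\tau_ik)\cdot(L_{\tau_{i+1}}-L_{\tau_i})$ over partitions of $[r,t]$ with mesh tending
to zero. By independence and dominated convergence, $\Ex\,e^{i\zeta\cdot(Z_t-Z_r)}$ is therefore
the symbol of $U(t,r)$. In other words,
\[
U(t,r)g=\Ex\,g(\cdot+Z_t-Z_r).
\]
So the $U(t,r)$ are contractions on every $W^{N,q}$, strongly continuous in $(t,r)$, and
\begin{equation}\label{eq:rep}
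S(t-r)=\Ex\,R_tR_r^{-1},\qquad\text{where}\quad [R_tg](x,v)=g\big((x-tv,v)+Z_t\big).
\end{equation}
In particular $S(t)$ is positive. Formula \eqref{eq:rep} gives the first of our two bounds. We
abbreviate
\[
\X^{p,q}_\mu=L^p_\mu(\R;L^q(\R^{2n};\ell^2)).
\]

\begin{lemma}\label{lem:aver}
Uniformly in all sequences of numbers $h_j>0$,
\[
\Big\|\Big(\frac1{h_j}\int_0^{h_j}S(\tau)\abs{f_j(\cdot-\tau)}\dx\tau\Big)_j\Big\|_{\X^{p,q}_\mu}
\lesssim\norm{(f_j)_j}_{\X^{p,q}_\mu}.
\]
\end{lemma}

\begin{proof}
Let $[Rf](t)=R_tf(t)$, and let $M$ be the Hardy--Littlewood maximal operator in the variable $t$.
Taking the $f_j$ Borel measurable, we obtain from \eqref{eq:rep} and Tonelli's theorem
\[
\frac1{h_j}\int_{t-h_j}^tS(t-r)\abs{f_j(r)}\dx r
=\Ex\,R_t\,\frac1{h_j}\int_{t-h_j}^t\abs{R_r^{-1}f_j(r)}\dx r
\le\Ex\,[RMR^{-1}f_j](t).
\]
For every path, $R$ is a measure preserving change of the variables $(x,v)$ at each fixed time,
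and it is the same for all $j$. Hence it is an isometry of $\X^{p,q}_\mu$. By
Theorem \ref{thm:FS}, $M$ is bounded on $\X^{p,q}_\mu$. Minkowski's inequality for $\Ex$
finishes the proof.
\end{proof}

The second bound is the only place where hypoellipticity enters.

\begin{lemma}\label{lem:L2}
There is $c>0$ such that $\norm{P_jS(t)g}_2\lesssim e^{-c2^jt}\norm g_2$ for $j\ge1$ and
$0\le t\le T_0$.
\end{lemma}

\begin{proof}
The function $\int_0^1\abs{\xi+\tau k}^\beta\dx\tau$ is continuous, homogeneous of degree $\beta$
and positive for $\zeta\ne0$. So it is at least $c_0(\abs\xi^\beta+\abs k^\beta)$ for some $c_0>0$.
Rescaling, and using $y^{\beta+1}\ge y-1$ for $y=t\abs k^{\beta/(\beta+1)}$, we get
\[
\int_0^t\abs{\xi+\tau k}^\beta\dx\tau\ge c_0\big(t\abs\xi^\beta+t^{\beta+1}\abs k^\beta\big)
\ge c_0\big(t\rho(\zeta)-2T_0-1\big).
\]
The claim follows from \eqref{eq:S} and Plancherel's theorem.
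\end{proof}

Finally, we verify Duhamel's formula in a class that contains all our spaces.

\begin{lemma}\label{lem:duh}
Let $I=(a,b)$ be bounded, $N\in\Z$ and $f\in L^1(I;W^{N,q})$. Then
$u(t)=\int_a^tS(t-r)f(r)\dx r$ is the unique solution in $L^1(I;W^{N,q})$ of
$Yu+D_v^\beta u=f$, $u(a)=0$.
\end{lemma}

\begin{proof}
The operators $A(t)=\Gamma(t)D_v^\beta\Gamma(-t)\colon W^{N,q}\to W^{N-2,q}$ are strongly
continuous in $t$ and have the symbols $\abs{\xi-tk}^\beta$. In terms of $w=\Gamma u$ the problem
reads
\begin{equation}\label{eq:int}
w(t)+\int_a^tA(r)w(r)\dx r=\int_a^t[\Gamma f](r)\dx r .
\end{equation}
For $g\in\mathcal S$ the Fourier transform shows that
\[
g-U(t,r)g=\int_r^tA(\tau)U(\tau,r)g\dx\tau=\int_r^tU(t,\tau)A(\tau)g\dx\tau ,
\]
and by density this holds for $g$ in any of the spaces $W^{N,q}$. By the first identity and
Fubini's theorem, $w(t)=\int_a^tU(t,r)[\Gamma f](r)\dx r$ solves \eqref{eq:int}. This is the stated
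formula for $u$. Now let $w$ solve \eqref{eq:int} with $f=0$. Take $g=A(r)w(r)$ in the second
identity and integrate over $r\in(a,t)$. The result is
\[
-w(t)-\int_a^tU(t,r)A(r)w(r)\dx r=-\int_a^tU(t,\tau)A(\tau)w(\tau)\dx\tau ,
\]
so $w=0$.
\end{proof}

\section{Kinetic maximal $L^p_\mu(X^{s,q}_\beta)$-regularity and kinetic regularization}
\label{sec:est}

\begin{theorem}\label{thm:est}
Let $I=(a,b)\subset\R$ with $b-a\le T_0$, and let $f\in L^p_\mu(I;X^s)$. The solution of
$Yu+D_v^\beta u=f$, $u(a)=0$ satisfies
\[
\norm u_{L^p_\mu(I;X^{s+1})}\lesssim\norm f_{L^p_\mu(I;X^s)} .
\]
\end{theorem}

\begin{proof}
Extend $f$ by zero. By Lemma \ref{lem:duh}, $u(t)=\int_0^{T_0}S(\tau)f(t-\tau)\dx\tau$ for
$t\in I$. For $m\ge1$ we define an operator on sequences $F=(F_j)_j$ by
\[
[K_mF]_j(t)=2^j\int_{J_{j,m}}P_jS(\tau)F_j(t-\tau)\dx\tau,\qquad
J_{j,m}=\big((m-1)2^{-j},m2^{-j}\big)\cap(0,T_0).
\]
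If we remove $P_j$ by \eqref{eq:LP2}, and use positivity and Lemma \ref{lem:aver} with
$h_j=m2^{-j}$, we find
\begin{equation}\label{eq:crude}
\norm{K_mF}_{\X^{p,q}_\mu}\lesssim m\,\norm F_{\X^{p,q}_\mu}
\qquad\text{for all }p,q\in(1,\infty),\ \mu\in(1/p,1].
\end{equation}
In $\X^{2,2}_1=\ell^2(L^2(\R^{1+2n}))$ each $j$ can be treated separately. Since
$\abs{J_{j,m}}\le2^{-j}$, Minkowski's inequality and Lemma \ref{lem:L2} give
\begin{equation}\label{eq:decay}
\norm{K_mF}_{\X^{2,2}_1}\lesssim e^{-cm}\norm F_{\X^{2,2}_1}.
\end{equation}
Given $p,q,\mu$, define $p_0,q_0,\mu_0$ by
\[
\big(\tfrac1p,\tfrac1q,\mu\big)
=(1-\theta)\big(\tfrac1{p_0},\tfrac1{q_0},\mu_0\big)+\theta\big(\tfrac12,\tfrac12,1\big).
\]
Then $\mu_0\le1$, and for small $\theta>0$ we have $p_0,q_0\in(1,\infty)$ and $\mu_0>1/p_0$.
Interpolation (Theorem \ref{thm:SW}) between \eqref{eq:crude} for these exponents and
\eqref{eq:decay} yields
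\begin{equation}\label{eq:both}
\norm{K_mF}_{\X^{p,q}_\mu}\lesssim m\,e^{-c\theta m}\norm F_{\X^{p,q}_\mu}.
\end{equation}

It remains to sum. For $d\in\Z$ let $F^d=(2^{(j+d)s}P_{j+d}f)_j$. By \eqref{eq:LP1},
$\norm{F^d}_{\X^{p,q}_\mu}\lesssim\norm f_{L^p_\mu(I;X^s)}$ uniformly in $d$. For
$\tau\in J_{j,m}$, Lemma \ref{lem:shear} shows that
$P_jS(\tau)P_{j+d}=U(0,-\tau)P_j\Gamma(-\tau)P_{j+d}$ vanishes unless $2^{\abs d}\le40m^\beta$.
Therefore
\[
2^{j(s+1)}P_ju=\sum_{m\ge1}\ \sum_{2^{\abs d}\le40m^\beta}2^{-ds}\,[K_mF^d]_j\qquad\text{on }I,
\]
where for each $j$ only finitely many terms are nonzero. The inner sum has $O(m)$ terms, and
$2^{-ds}\lesssim m^{\beta\abs s}$ in each of them. From \eqref{eq:LP1} and \eqref{eq:both} we
conclude that
\[
\norm u_{L^p_\mu(I;X^{s+1})}
\lesssim\sum_{m\ge1}m^{2+\beta\abs s}e^{-c\theta m}\,\norm f_{L^p_\mu(I;X^s)}
\lesssim\norm f_{L^p_\mu(I;X^s)}.\qedhere
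\]
\end{proof}

Applying the theorem in both directions of time gives the transfer of regularity from $v$ to $x$.

\begin{coro}\label{cor:EF}
We have $\BE=\BF$ with equivalent norms.
\end{coro}

\begin{proof}
Let $u\in\BE$. The functions $u_1=\frac tTu$ and $u_2=u-u_1$ have $\BE$-norm
$\lesssim\norm u_{\BE}$, and $u_1(0)=u_2(T)=0$. Theorem \ref{thm:est} with
$f=Yu_1+D_v^\beta u_1$ gives $\norm{u_1}_{L^p_\mu((0,T);X^{s+1})}\lesssim\norm u_{\BE}$. The
reflection $(t,x,v)\mapsto(-t,-x,v)$ changes the sign of $Y$, commutes with $D_v^\beta$ and
preserves all norms. So the same bound for $u_2$ follows from Theorem \ref{thm:est} on
$I=(-T,0)$, applied to $u_2(-t,-x,v)$.
\end{proof}

\section{Identification of the trace space}\label{sec:trace}

We now determine the traces of $\BF$. The diffusion plays no role here. Recall that
$B=\KB{s+\mu-1/p,\beta}$, and put $\gamma=1-\mu+1/p>0$. Then $s+\mu-1/p=s+1-\gamma$, and
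$\int_h^{2h}t^{p-p\mu}\dx t\approx h^{\gamma p}$ for $h>0$.

\begin{prop}\label{prop:trace}
We have $\BF\hookrightarrow C([0,T];B)$.
\end{prop}

\begin{proof}
Let $u\in\BF$, $t_0\in[0,T]$ and $\delta=\min\{T,1\}/4$. Put $\epsilon=1$ if $t_0\le T/2$ and
$\epsilon=-1$ otherwise. For $0<\tau<\delta$ we then have $\tau\le t_0+\epsilon\tau<T$, and we set
\[
G(\tau)=\norm{u(t_0+\epsilon\tau)}_{X^{s+1}}
+\frac1\tau\int_0^\tau\norm{[Yu](t_0+\epsilon r)}_{X^s}\dx r .
\]
Apply $P_j$ to \eqref{eq:ftc} with increment $\epsilon\tau$. The first estimate in
\eqref{eq:shear} gives
\[
2^{j(s+1)}\norm{P_ju(t_0)}_q\lesssim G(\tau)\qquad\text{for }2^{-j}\delta<\tau<2^{1-j}\delta .
\]
We take $p$-th powers, integrate against $\tau^{p-p\mu}$ over these disjoint intervals, and sum
over $j\ge l$. Hardy's inequality, which holds because $\mu>1/p$, and the bound
$\tau^{p-p\mu}\le(t_0+\epsilon\tau)^{p-p\mu}$ lead to
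\begin{align*}
\sum_{j\ge l}2^{j(s+1-\gamma)p}\norm{P_ju(t_0)}_q^p
&\lesssim\int_0^{2^{1-l}\delta}\tau^{p-p\mu}G(\tau)^p\dx\tau\\
&\lesssim\int_{\{0<t<T,\ \abs{t-t_0}<2^{-l}\}}t^{p-p\mu}
\big(\norm{u(t)}_{X^{s+1}}^p+\norm{Yu(t)}_{X^s}^p\big)\dx t .
\end{align*}
For $l=1$ this gives $\norm{u(t_0)}_B\lesssim\norm u_{\BF}$. As $l\to\infty$, the right-hand side
tends to zero uniformly in $t_0$. Moreover, each $P_ju$ is continuous with values in $L^q$,
because $u\in C([0,T];W^{N,q})$ for some $N$ and $P_j$ has a symbol in $C_c^\infty$. Hence
$u\in C([0,T];B)$.
\end{proof}

\begin{prop}\label{prop:ext}
For every $g\in B$ there is $u\in\BF$ with $u(0)=g$ and $\norm u_{\BF}\lesssim\norm g_B$.
\end{prop}

\begin{proof}
Define
\[
u(t)=\sum_j(1-2^jt)_+\Gamma(-t)P_jg,\qquad\text{so that}\qquad
Yu(t)=-\sum_{2^jt<1}2^j\,\Gamma(-t)P_jg .
\]
The sums are locally finite in $t>0$ and vanish for $t\ge\frac12$. Let
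$b_j=2^{j(s+1-\gamma)}\norm{P_jg}_q$. For $2^{-l-1}<t<2^{-l}$ the second estimate in
\eqref{eq:shear} gives $\norm{u(t)}_{X^{s+1}}+\norm{Yu(t)}_{X^s}\lesssim\sum_{j\le l}2^{j\gamma}b_j$.
By Young's inequality for sequences,
\[
\norm u_{\BF}^p\lesssim\sum_{l\ge1}\Big(\sum_{j\le l}2^{-(l-j)\gamma}b_j\Big)^p
\lesssim\sum_jb_j^p=\norm g_B^p .
\]
Finally, $P_l\Gamma(t)u(t)=\sum_{\abs{j-l}\le1}(1-2^jt)_+P_lP_jg\to P_lg$ as $t\to0$. Hence
$P_lu(0)=P_lg$ for all $l$, that is, $u(0)=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In (i), Lemma \ref{lem:duh} gives existence and uniqueness in $L^1((0,T);W^{N,q})$, where
$N\le-2\abs s$. Theorem \ref{thm:est} bounds $u$ and $D_v^\beta u$, and thus also
$Yu=f-D_v^\beta u$, in $L^p_\mu((0,T);X^s)$, uniformly in $T\le T_0$. Assertion (ii) consists of
Corollary \ref{cor:EF} and Propositions \ref{prop:trace} and \ref{prop:ext}. The map in (iii) is
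bounded by (ii) and injective by (i). Given $(f,g)$, let $w$ be the extension of $g$ from
Proposition \ref{prop:ext}, and add to it the solution from (i) with right-hand side
$f-Yw-D_v^\beta w$. The sum solves \eqref{eq:kol}, and its norm is controlled by the data.
\end{proof}

\section{Application to the Kolmogorov equation with variable coefficients}\label{sec:var}

The quasilinear diffusion equation in \cite{NZ} is solved by a fixed point argument based on the
following result \cite[Theorem 8.1]{NZ}. As there, we freeze the coefficients along
characteristics. We use a continuous partition of unity, a standard device \cite{Kr}.

\begin{coro}
Let $\beta=2$ and $s=0$. Let $a,b,c$ be bounded and measurable on $[0,T]\times\R^{2n}$. Suppose
that $a$ is real symmetric, that $a\ge\lambda\,\mathrm{Id}$ for some $\lambda>0$, and that
$\Gamma a$ is uniformly continuous. Put $\mathcal Lu=Yu-a:\nabla_v^2u-b\cdot\nabla_vu-cu$. Then
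$u\mapsto(\mathcal Lu,u(0))$ is an isomorphism from $\BE$ onto
$L^p_\mu((0,T);L^q)\times\KB{\mu-1/p,2}$.
\end{coro}

\begin{proof}
Write $\norm\cdot_{(t)}$ for the norm of $L^p_\mu((0,t);L^q)$. By Theorem \ref{thm:main} and the
method of continuity, it suffices to show that $\norm u_{\BE}\le C\norm{\mathcal Lu}_{(T)}$
whenever $u(0)=0$. Here $C$ may depend on the coefficients through $\lambda$, their bounds and the
modulus of continuity of $\Gamma a$.

Let the functions depend on a further variable $y\in\R^{1+2n}$, and replace $L^q$ by
$L^q_{x,v,y}$. The proofs of Lemma \ref{lem:aver} and Theorem \ref{thm:est} do not change, since
\eqref{eq:LP1}, \eqref{eq:LP2} and Lemma \ref{lem:L2} can be integrated in $y$. Consequently, for
$t\le T$, functions $w_y\in\BE$ with $w_y(0)=0$ and constant symmetric matrices
$\lambda\le a_y\le\norm a_\infty$, both measurable in $y$,
\begin{equation}\label{eq:frozen}
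\norm{\nabla_v^2w_y}_{L^p_\mu((0,t);L^q_{x,v,y})}
\le C_1\norm{(Y-a_y:\nabla_v^2)w_y}_{L^p_\mu((0,t);L^q_{x,v,y})}.
\end{equation}
Indeed, the substitution $(x,v)\mapsto(a_y^{1/2}x,a_y^{1/2}v)$, whose Jacobian is bounded above
and below, reduces this to $a_y=\mathrm{Id}$.

Extend $\Gamma a$ constantly in time beyond $0$ and $T$, and let $\epsilon>0$. Choose
$\eta\in C_c^\infty(\R^{1+2n})$ with $\norm\eta_q=1$, and set $a_y=[\Gamma a](y)$ and
$\eta_y(t,x,v)=\eta((t,x-tv,v)-y)$. If $\eta$ is supported close enough to $0$, then
$\abs{a-a_y}\le\epsilon$ on the support of $\eta_y$. At each point of $[0,T]\times\R^{2n}$ the
$L^q_y$-norm of $\eta_y$ is $1$, and those of $Y\eta_y$, $\nabla_v\eta_y$, $\nabla_v^2\eta_y$ are
uniformly bounded. So \eqref{eq:frozen} with $w_y=\eta_yu$ and the product rule give
\[
\norm{\nabla_v^2u}_{(t)}\le C_1\norm{\mathcal Lu}_{(t)}+C_1\epsilon\norm{\nabla_v^2u}_{(t)}
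+C_\epsilon\big(\norm{\nabla_vu}_{(t)}+\norm u_{(t)}\big).
\]
Take $\epsilon=1/(2C_1)$ and interpolate $\nabla_vu$ between $u$ and $\nabla_v^2u$. Together with
the equation this yields
\[
\norm{Yu}_{(t)}+\norm{\nabla_v^2u}_{(t)}\le C\big(\norm{\mathcal Lu}_{(t)}+\norm u_{(t)}\big)
\qquad(0<t\le T).
\]
By \eqref{eq:ftc} and H\"older's inequality, $\norm{u(t)}_q\lesssim\norm{Yu}_{(t)}$. Gronwall's
lemma for $\norm{u(t)}_q^p$ now gives $\norm u_{(T)}\le C\norm{\mathcal Lu}_{(T)}$, and the estimate
follows.
\end{proof}

\appendix
\section{Classical results from harmonic analysis}

\begin{theorem}[{Marcinkiewicz, see \cite[Chapter IV, \S6]{St}}]\label{thm:M}
Let $m$ be smooth off the coordinate hyperplanes of $\R^{2n}$, and let
$\abs{\zeta^\alpha\partial^\alpha m(\zeta)}\le1$ for all $\alpha\in\{0,1\}^{2n}$. Then $m(D)$ is
bounded on $L^q$, $1<q<\infty$, with norm at most $C(n,q)$.
\end{theorem}

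In the next two statements $\Omega$ is a $\sigma$-finite measure space.

\begin{theorem}[{Fefferman--Stein inequality, see \cite[Theorem 2.6]{GLV}}]\label{thm:FS}
Let $p,q\in(1,\infty)$ and let $w$ be a Muckenhoupt $A_p$-weight on $\R$. The operator
$Mf(t)=\sup_{J\ni t}\abs J^{-1}\int_J\abs f$, where $J$ runs over intervals and all other variables
are kept fixed, is bounded on $L^p(\R,w\dx t;L^q(\Omega;\ell^2))$.
\end{theorem}

The weight $\abs t^{p-p\mu}$ is in $A_p$, because $0\le p-p\mu<p-1$.

\begin{theorem}[{Riesz--Thorin, Stein--Weiss, see \cite[Section 1.18]{Tr}}]\label{thm:SW}
Suppose that a linear operator has norm at most $M_i$ on
$L^{p_i}_{\mu_i}(\R;L^{q_i}(\Omega;\ell^2))$, where $p_i,q_i\in(1,\infty)$, $i=0,1$. Let
$0<\theta<1$ and $(\frac1p,\frac1q,\mu)=(1-\theta)(\frac1{p_0},\frac1{q_0},\mu_0)
+\theta(\frac1{p_1},\frac1{q_1},\mu_1)$. Then its norm on $L^p_\mu(\R;L^q(\Omega;\ell^2))$ is at
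most $M_0^{1-\theta}M_1^\theta$.
\end{theorem}

We close with the routine derivation of the facts listed at the start of
Section \ref{sec:spaces}. Every product $m$ of real powers of $\rho$, $\jap\zeta$ and $\abs\xi$
satisfies $\abs{\zeta^\alpha\partial^\alpha m}\lesssim m$. By Theorem \ref{thm:M} it is a multiplier
as soon as it is bounded. This gives the embeddings and the mapping properties of $D_v^\beta$.

By the chain rule, Theorem \ref{thm:M} also applies to
$m_{\epsilon,s}=\sum_j\epsilon_j(2^{-j}\rho)^{-s}\varphi(2^{-j}\rho)$, uniformly in the signs
$\epsilon_j=\pm1$. Apply $m_{\epsilon,s}(D)$ to $\rho(D)^sg$ and average over the signs. Khintchine's
inequality gives ``$\gtrsim$'' in \eqref{eq:LP1}. The converse follows from this bound for $-s$ and
$q'$ by duality, since $\langle g,h\rangle=\sum_{\abs{j-l}\le1}\langle P_jg,P_lh\rangle$ for
$h\in\mathcal S$. Next, $P_jg_j$ is the average of $\epsilon_jm_{\epsilon,0}(D)g_j$ over the signs.
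A bounded operator on $L^q$ is bounded on $L^q(\ell^2)$, again by Khintchine's inequality, and
\eqref{eq:LP2} follows.

In \cite{NZ}, $\KB{a,\beta}$ is the anisotropic Besov space of order $\frac{2\beta a}{\beta+2}$
for the quasi-norm $N(\zeta)=\abs k^{\frac{\beta+2}{2(\beta+1)}}+\abs\xi^{\frac{\beta+2}2}$. We have
$\rho\approx(1+N)^{\frac{2\beta}{\beta+2}}$. So each dyadic block of either decomposition meets
boundedly many blocks of the other, and blocks that meet carry comparable weights. Both families of
block operators are uniformly bounded on $L^q$. Hence the two norms are equivalent.

\begin{thebibliography}{99}

\bibitem{AN} P.~Auscher and L.~Niebel, \emph{Kinetic Sobolev spaces}, arXiv:2603.17491 (2026).

\bibitem{Bo} F.~Bouchut, \emph{Hypoelliptic regularity in kinetic equations}, J. Math. Pures Appl.
\textbf{81} (2002), 1135--1159.

\bibitem{BCLP} M.~Bramanti, G.~Cupini, E.~Lanconelli and E.~Priola, \emph{Global $L^p$ estimates for
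degenerate Ornstein--Uhlenbeck operators}, Math. Z. \textbf{266} (2010), 789--816.

\bibitem{CZ} Z.-Q.~Chen and X.~Zhang, \emph{$L^p$-maximal hypoelliptic regularity of nonlocal kinetic
Fokker--Planck operators}, J. Math. Pures Appl. \textbf{116} (2018), 52--87.

\bibitem{DY} H.~Dong and T.~Yastrzhembskiy, \emph{Global $L_p$ estimates for kinetic
Kolmogorov--Fokker--Planck equations in nondivergence form}, Arch. Ration. Mech. Anal.
\textbf{245} (2022), 501--564.

\bibitem{DR} J.~Duoandikoetxea and J.~L.~Rubio de Francia, \emph{Maximal and singular integral
operators via Fourier transform estimates}, Invent. Math. \textbf{84} (1986), 541--561.

\bibitem{FoS} G.~B.~Folland and E.~M.~Stein, \emph{Estimates for the $\bar\partial_b$ complex and
analysis on the Heisenberg group}, Comm. Pure Appl. Math. \textbf{27} (1974), 429--522.

\bibitem{GLV} C.~Gallarati, E.~Lorist and M.~Veraar, \emph{On the $\ell^s$-boundedness of a family of
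integral operators}, Rev. Mat. Iberoam. \textbf{32} (2016), 1277--1294; arXiv:1410.6657.

\bibitem{HWZ} Z.~Hao, M.~Wu and X.~Zhang, \emph{Schauder estimates for nonlocal kinetic equations and
applications}, J. Math. Pures Appl. \textbf{140} (2020), 139--184.

\bibitem{Hi} K.~Hirao, \emph{Anisotropic maximal $L^p$-regularity estimates for a hypoelliptic
operator}, arXiv:2602.17378 (2026).

\bibitem{HMP} L.~Huang, S.~Menozzi and E.~Priola, \emph{$L^p$ estimates for degenerate non-local
Kolmogorov operators}, J. Math. Pures Appl. \textbf{121} (2019), 162--215.

\bibitem{Kr} N.~V.~Krylov, \emph{Lectures on elliptic and parabolic equations in Sobolev spaces},
Amer. Math. Soc., 2008.

\bibitem{KP} N.~V.~Krylov and E.~Priola, \emph{Poisson stochastic process and basic Schauder and
Sobolev estimates in the theory of parabolic equations}, Arch. Ration. Mech. Anal. \textbf{225}
(2017), 1089--1126.

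\bibitem{MMP} L.~Marino, S.~Menozzi and E.~Priola, \emph{Poisson process and sharp constants in $L^p$
and Schauder estimates for a class of degenerate Kolmogorov operators}, arXiv:2107.06012 (2021).

\bibitem{Ni} L.~Niebel, \emph{Transfer of regularity by kinetic mollification along critical
trajectories}, arXiv:2605.13582 (2026).

\bibitem{NZ} L.~Niebel and R.~Zacher, \emph{Kinetic maximal $L^p$-regularity with temporal weights and
application to quasilinear kinetic diffusion equations}, J. Differential Equations \textbf{307}
(2022), 29--82. Numbering as in arXiv:2012.07768 (December 2020).

\bibitem{PS} J.~Pr\"uss and G.~Simonett, \emph{Maximal regularity for evolution equations in weighted
$L_p$-spaces}, Arch. Math. \textbf{82} (2004), 415--431.

\bibitem{Sa} K.~Sato, \emph{L\'evy processes and infinitely divisible distributions}, Cambridge
University Press, 1999.

\bibitem{St} E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions},
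Princeton University Press, 1970.

\bibitem{Tr} H.~Triebel, \emph{Interpolation theory, function spaces, differential operators},
North-Holland, 1978.

\end{thebibliography}

\end{document}
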